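\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Proper self-mappings of quasi-balanced domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact boundary regularity which forces all proper holomorphic self-mappings of a quasi-balanced domain in $\CC^n$, $n\ge2$, to be automorphisms. The class $\cC^{1,1}$ suffices, and no class $\cC^{1,\alpha}$ with $\alpha<1$ does, even near the ball. We also find all norms on $\CC^2$ whose unit ball has a non-injective proper self-mapping. Some of these balls are strictly convex.
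\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $m_1,\dots,m_n$, $n\ge2$. Put $|m|=m_1+\dots+m_n$ and
$$
\lambda\cdot z=(\lambda^{m_1}z_1,\dots,\lambda^{m_n}z_n),\quad\lambda\in\CC,\ z\in\CC^n.
$$
A domain $D\subset\CC^n$ is {\it quasi-balanced} if $\lambda\cdot D\subset D$ for $|\lambda|\le1$. It is {\it balanced} if, in addition, all $m_j=1$. Its Minkowski function is $h(z)=\inf\{t>0:t^{-1}\cdot z\in D\}$. We always assume that $D$ is bounded and $h$ is continuous. We say that $D$ is {\it of class} $\cC^{1,\alpha}$ if $h$ is of this class outside the origin.

The ball and the symmetrized polydisc $\GG_n$ are both quasi-balanced, and they behave in opposite ways. Proper holomorphic self-mappings of the ball are automorphisms \cite{Ale}, whereas those of $\GG_n$ correspond to arbitrary finite Blaschke products \cite{EZ}. Our first result locates the border between the two kinds of behaviour. Let $S$ denote the unit sphere of $\CC^n$.

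\begin{theorem}\label{thm:1}
{\rm(a)} If $D$ is a quasi-balanced domain of class $\cC^{1,1}$, then every proper holomorphic mapping $F:D\to D$ is an automorphism.

{\rm(b)} For any $n\ge2$, $0<\alpha<1$ and $\epsilon>0$ there is a pseudoconvex balanced domain $D\subset\CC^n$ with $\|h-1\|_{\cC^{1,\alpha}(S)}<\epsilon$ which admits a non-injective proper polynomial self-mapping.
\end{theorem}

Part (a) assumes neither pseudoconvexity nor any condition on the type.

One might expect convexity to be a substitute for smoothness, once products are excluded. It is not, and in $\CC^2$ we can list the balanced exceptions. Let $\sigma,\zeta,\wp$ be the Weierstrass functions of a lattice $\Lambda\subset\CC$, and let $a=\pi/\operatorname{area}(\CC/\Lambda)$. By Legendre's relation there is a unique $\kappa\in\CC$ for which
$$
Z(v)=\zeta(v)-\kappa v-a\bar v
$$
is $\Lambda$-periodic. The conditions $N_\Lambda(\lambda x)=|\lambda|N_\Lambda(x)$ and
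$$
N_\Lambda\big(\sigma^2(v),\sigma^2(v)\wp(v)\big)=\exp\big(a|v|^2+\re(\kappa v^2)\big)
$$
define a continuous function on $\CC^2$ (see Section~\ref{sec:lattes}). Put $D_\Lambda=\{N_\Lambda<1\}$.

\begin{theorem}\label{thm:2}
A convex balanced domain in $\CC^2$ admits a non-injective proper holomorphic self-mapping if and only if it is linearly equivalent to the bidisc, or to $D_\Lambda$ for a lattice satisfying
\begin{equation}\label{eq:star}
|Z^2(v)-\wp(v)+2\kappa|\le2a,\quad v\in\CC\setminus\Lambda.
\end{equation}
The inequality is strict for the hexagonal lattice and for all lattices close to it. The corresponding domains $D_\Lambda$ are strictly convex.
\end{theorem}

For example, the basin of attraction of the origin for the mapping
\begin{equation}\label{eq:ex}
(z,w)\mapsto\big(4z(w^3-z^3),\,w(w^3+8z^3)\big)
\end{equation}
is strictly convex, and it is mapped properly onto itself with multiplicity $16$.

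Call $p\in\partial D$ {\it strongly pseudoconvex} if $h$ has a second order Taylor expansion at $p$ whose Levi form is positive definite on the complex tangent space. No regularity near $p$ is required. The rigidity statements above start from the argument which gives the following result.

\begin{theorem}\label{thm:3}
Let $D$ be quasi-balanced. Assume that its strongly pseudoconvex points do not lie in a proper analytic subset of any connected neighbourhood of $\bar D$. Then for every proper holomorphic $F:D\to D$ there is a $g\in\Aut D$ with $F^{-1}(0)=\{g(0)\}$.
\end{theorem}

Thus mappings like those of $\GG_n$, induced by Blaschke products with several distinct zeros, can exist only when the boundary is degenerate almost everywhere.

It is a well-known conjecture that Alexander's theorem holds for all smoothly bounded domains. It was proved for strongly pseudoconvex domains in \cite{Pin} and for real-analytic pseudoconvex ones in \cite{BB}. Under circular symmetry it was proved for complete Reinhardt domains of class $\cC^2$ in \cite{Ber}, for smooth pseudoconvex quasi-circular domains of finite type in $\CC^2$ in \cite{CPS}, and for smooth pseudoconvex balanced domains of finite type in $\CC^n$ in \cite{Jan}. See \cite{Ops} for a dynamical approach. We do not treat domains without symmetry, but Theorem~\ref{thm:1}(b) shows that the conjecture fails in every class $\cC^{1,\alpha}$, $\alpha<1$.

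The use of tangent vector fields in this problem goes back to \cite{Ber}. For basins of homogeneous mappings, Theorem~\ref{thm:1}(a) can be deduced from \cite{Zdu} and \cite{BD}, and our rescaling is in the spirit of the latter paper. The domains $D_\Lambda$ are basins of Latt\`es mappings. They were studied in \cite{BL} as non-smooth domains with proper self-mappings; to our knowledge their convexity has not been noticed. Lemma~\ref{lem:poly} is an estimate of the kind introduced by Donaldson \cite{Don}. For $n=2$ the resulting bound on the spherical derivative is in \cite{BE}. The line field argument in the last section follows \cite{FU}.

\section{Proofs}

Put $u=\log h$ and $X=\sum m_jz_j\partial/\partial z_j$, so that $u(e^s\cdot z)=u(z)+\re s$. The local flow of a holomorphic vector field $Y$, in complex time $s$, is denoted by $\Phi^Y_s$. For a mapping $F$ put $J_F=\det F'$ and $F^*Y=(F')^{-1}(Y\circ F)$. We use two classical facts.

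First, every proper holomorphic $F:D\to D$ extends holomorphically to a neighbourhood of $\bar D$ (\cite{Bell}, and \cite{Kos} for general weights). The hypothesis on the Bergman kernel made there follows from $K_D(\lambda\cdot z,w)=K_D(z,\bar\lambda\cdot w)$ and the continuity of $h$. The extension maps $\partial D$ onto $\partial D$. Since $\partial D$ is a topological hypersurface, $F$ is a local homeomorphism of $\partial D$ wherever $J_F\ne0$.

Second, by theorems of H.~Cartan (see \cite{Nar}), $\Aut D$ is a Lie group and the isotropy group of $0$ is compact. Its action is linear in suitable coordinates near $0$, and its elements are linear mappings if $D$ is balanced.

Let $\fm$ be the set of meromorphic vector fields $Y$, defined near $\bar D$, with the following property: outside some proper analytic set, $Y$ is holomorphic and the local flow $\Phi^Y_{i\theta}$, $\theta\in\mathbb R$, preserves $\partial D$. By the Trotter product formula, $\fm$ is a real vector space. It contains $X$. It is invariant under the rotations $z\mapsto e^{i\theta}\cdot z$, and under $F^*$ for every proper $F:D\to D$.

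\begin{lemma}\label{lem:dim}
Under the assumption of Theorem~\ref{thm:3}, $\dim\fm\le n^2+2n$.
\end{lemma}

\begin{proof}
Let $\fm_0\subset\fm$ be a finite-dimensional subspace. Choose a strongly pseudoconvex point $p$ outside the exceptional sets of a basis of $\fm_0$. In suitable holomorphic coordinates $(s,w)\in\CC\times\CC^{n-1}$ centred at $p$,
$$
u=\re s+|w|^2+o(|s|+|w|^2).
$$
Put $\delta_r(s,w)=(r^2s,rw)$. As $r\to0$, the sets $\delta_r^{-1}(\partial D)$ converge locally to $Q=\{\re s+|w|^2=0\}$.

For $0\ne Y\in\fm_0$, let $Y^0=\lim r^{-j}\delta_r^*Y$ be its non-zero part of lowest weight $j$. Passing to the limit in the flows, we see that $\Phi^{Y^0}_{i\theta}$ preserves $Q$. The polynomial fields with this property form a real space of dimension $n^2+2n$ (see \cite{CM}). The fields $Y^0$ span the graded space associated with the weight filtration of $\fm_0$, and this space has the same dimension as $\fm_0$.
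\end{proof}

\begin{lemma}\label{lem:poles}
Assume that $\dim\fm<\infty$ and that $F:D\to D$ is proper. If $Y\in\fm$ is holomorphic on $D$, then $F^*Y$ is holomorphic near $\bar D$.
\end{lemma}

\begin{proof}
All elements of $\fm$ are meromorphic on one domain $\{h<r\}$, $r>1$. The union $P$ of their polar sets is a hypersurface invariant under rotations. Each irreducible component of $P$, or of $P\cap D$, is therefore invariant under $z\mapsto\lambda\cdot z$, $|\lambda|\le1$, and contains $0$. Consequently the set $\mathcal P$ of components of $P\cap D$ is finite, and a field in $\fm$ without poles in $D$ has no poles at all. For $C\in\mathcal P$ let $\nu(C)\ge1$ be the largest order of a pole along $C$ of an element of $\fm$.

Let $C\in\mathcal P$ and let $C'$ be a component of $F^{-1}(C)$. Then $F(C')=C$. Denote by $e(C')$ the ramification index of $F$ along $C'$. Since $V\circ F=F'\,F^*V$ for $V\in\fm$, we get $C'\in\mathcal P$ and
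$$
\nu(C')\ge e(C')\,\nu(C).
$$
Different $C$ give disjoint non-empty families of components $C'$. As $\mathcal P$ is finite, $F$ permutes $\mathcal P$. Multiplying the inequalities over $\mathcal P$, we obtain $e(C')=1$ for all $C'\in\mathcal P$. So no element of $\mathcal P$ lies in $\{J_F=0\}$. But $F^*Y\in\fm$ can have poles in $D$ only along $\{J_F=0\}$.
\end{proof}

\begin{prop}\label{prop:circle}
Assume that $\dim\fm<\infty$ and that $F:D\to D$ is proper. Put $Y=F^*X$. Then $(\Phi^Y_{i\theta})_{\theta\in\mathbb R}$ is a circle subgroup of $\Aut D$, and $F^{-1}(0)=\{g(0)\}$ for some $g\in\Aut D$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:poles}, $Y$ is holomorphic, and $F\circ\Phi^Y_s=e^s\cdot F$. Since $F$ is proper, $\Phi^Y_s$ is defined on all of $D$ for $\re s\le0$. The automorphism $\Phi^Y_{2\pi i}$ permutes each fibre of $F$, so it has finite order. Hence $T=(\Phi^Y_{i\theta})$ is a circle group.

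The finite set $F^{-1}(0)$ is fixed pointwise by the flow. Take a connected compact set $K\subset D$ containing it. For large $t$ the connected set $\Phi^Y_{-t}(K)$ contains $F^{-1}(0)$ and lies in an arbitrarily small neighbourhood of it. So $F^{-1}(0)$ is a single point $b$, and $b$ is the only fixed point of $T$.

Maximal compact tori of a connected Lie group are conjugate \cite{Iwa}. Thus there is a $g\in\Aut D$ such that $g^{-1}Tg$ commutes with the rotations. Then $g^{-1}Tg$ fixes $0$, which means that $g(0)=b$.
\end{proof}

Theorem~\ref{thm:3} follows from Lemma~\ref{lem:dim} and Proposition~\ref{prop:circle}.

\begin{proof}[Proof of Theorem~\ref{thm:1}{\rm(a)}]
By Rademacher's theorem and homogeneity, $\nabla u$ is differentiable almost everywhere on $\partial D$. The Gauss map is Lipschitz, and it maps the set of points having a supporting real hyperplane onto the sphere. By the area formula, the second fundamental form is positive definite on a set of positive measure. These points are strongly pseudoconvex, so $\dim\fm<\infty$.

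By Proposition~\ref{prop:circle} we may assume that $F^{-1}(0)=\{0\}$. If $J_F(0)\ne0$, then $F$ has multiplicity one and we are done. Suppose that $J_F(0)=0$. Let $F_k$ be the $k$-th iterate of $F$, and put $J_k=J_{F_k}$. The functions $J_k$ are locally uniformly bounded in $D$, and $J_k$ vanishes at $0$ to order at least $k$. Therefore
\begin{equation}\label{eq:J0}
J_k\to0\quad\text{locally uniformly in }D.
\end{equation}

{\it Step 1: the fields $Y_k=F_k^*X$.} Each $Y_k$ generates a circle in the isotropy group of $0$. In local coordinates, $Y_k=\sum\mu_jx_j\partial/\partial x_j$. Some component $f$ of $F_k$ is non-constant on the $x_j$-axis, and $Y_kf=m_if$ for some $i$. Hence $0<\mu_j\le\max m_i$. Since the isotropy group is compact, the sequence $(Y_k)$ is bounded in $\fm$. Fix a norm on $\fm$. Along a subsequence, to which we restrict $k$ from now on, $Y_k/\|Y_k\|\to Y_\infty\ne0$ uniformly near $\bar D$.

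On $\partial D$ we have $d(u\circ F_k)=\nu_k\,du$, where $\nu_k\ge0$ is continuous. Applying this to $Y_k$ and using $Xu=1/2$, we get
\begin{equation}\label{eq:nu}
2\nu_k\,Y_ku=1\quad\text{on }\partial D.
\end{equation}
Consider the Levi determinant
$$
L=-\det\begin{bmatrix}0&u_{\bar\jmath}\\ u_i&u_{i\bar\jmath}\end{bmatrix}.
$$
It satisfies $L(e^s\cdot z)=e^{-2|m|\re s}L(z)$, and $|L|\le M$ on $\partial D$ for some $M$. Comparing the defining functions $u\circ F_k$ and $u$ gives $|J_k|^2\,L\circ F_k=\nu_k^{n+1}L$ almost everywhere on $\partial D$. Since $L$ is constant on the circles $\{e^{i\theta}\cdot z\}$, while $J_k$ and $\nu_k$ are continuous,
\begin{equation}\label{eq:levi}
M|J_k|^2\ge\nu_k^{n+1}|L|
\end{equation}
at every point of almost every such circle in $\partial D$.

{\it Step 2: the choice of a point.} Choose a strongly pseudoconvex point $p$ at which $\nabla u$ is differentiable, $L$ is approximately continuous, and $Y_\infty(p)\ne0$. By \eqref{eq:nu}, $Y_\infty u\ge0$ on $\partial D$. If $Y_\infty u(p)=0$, then $Y_\infty(p)$ is complex tangent and the tangential derivatives of $Y_\infty u$ vanish at $p$. Differentiating along $\overline{Y_\infty(p)}$ would show that the Levi form vanishes on $Y_\infty(p)$. Hence $Y_\infty u(p)>0$.

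Put $\tau_k=2Y_ku(p)$ and $V_k=Y_k/\tau_k$. The numbers $\tau_k$ are positive and bounded, and $V_k\to V$ with $2Vu(p)=1$. Write $\Phi^k$ for the flow of $V_k$. There are a ball $W$ centred at $p$, a number $\sigma_0>0$ and a compact set $K\subset D$ such that, for large $k$,
$$
\nu_k\ge\frac1{2\tau_k}\ \text{ on }W\cap\partial D,\qquad\Phi^k_{-\sigma_0}(W)\subset K.
$$
The identity $F_k=e^{\sigma_0/\tau_k}\cdot(F_k\circ\Phi^k_{-\sigma_0})$ holds on $W\cap D$, and it extends $F_k$ to all of $W$.

If a subsequence of $(\tau_k)$ is bounded away from zero, this identity and \eqref{eq:J0} give $J_k\to0$ on $W$ along it. This contradicts \eqref{eq:levi}. So $\tau_k\to0$.

{\it Step 3: rescaling.} Parametrize the zero set of the Levi polynomial at $p$ by a holomorphic embedding $\gamma:(\CC^{n-1},0)\to(\CC^n,p)$ with $u(\gamma(w))=|w|^2+o(|w|^2)$. Put
$$
g_k(w)=F_k\big(\gamma(\sqrt{\tau_k}\,w)\big),\qquad
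A_k(s,w)=\Phi^k_{\tau_ks}\big(\gamma(\sqrt{\tau_k}\,w)\big).
$$
Then $F_k(A_k(s,w))=e^s\cdot g_k(w)$. Since $2V_ku$ is close to $1$ near $p$, the point $A_k(s,w)$ lies on $\partial D$ for some real $s=-|w|^2+o(1)$. Therefore $u(g_k(w))\to|w|^2$ locally uniformly. Passing to a subsequence, $g_k$ converges to an entire mapping $g:\CC^{n-1}\to\CC^n$.

Let $\Delta_k=\det(X\circ g_k,\partial g_k/\partial w)$, and define $\Delta=\lim\Delta_k$ in the same way from $g$. By the chain rule,
\begin{equation}\label{eq:Delta}
|e^{|m|s}\Delta_k(w)|=|J_k(A_k(s,w))|\,\tau_k^{(n+1)/2}(c_0+o(1))
\end{equation}
locally uniformly, where $c_0=|\det(V(p),\gamma'(0))|>0$.

Fix $w$. By homogeneity, $L\circ\gamma$ is approximately continuous at $0$. So there are $w_k\to w$ with the following property. If $z_k=\gamma(\sqrt{\tau_k}\,w_k)$ and $b_k=e^{-u(z_k)}\cdot z_k\in\partial D$, then \eqref{eq:levi} holds at $b_k$ and $L(b_k)\ge L(p)/2$.

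We have $|b_k-z_k|=O(\tau_k)$, and the mappings $(\sigma,x)\mapsto\Phi^k_\sigma(\gamma(x))$ are uniformly bi-Lipschitz charts at $p$. Hence $b_k=A_k(s_k,w_k')$ with $s_k$ bounded and $w'_k\to w$. From $u(F_k(b_k))=0$ we get $\re s_k\to-|w|^2$. Now \eqref{eq:levi} and \eqref{eq:Delta} yield
$$
|\Delta(w)|\ge c\,e^{|m||w|^2},\quad w\in\CC^{n-1},
$$
where $c>0$ does not depend on $w$. Thus $1/\Delta$ is an entire function on $\CC^{n-1}$ which has no zeros and tends to $0$ at infinity. This is impossible, because $n\ge2$.
\end{proof}

\section{The domains near the ball}

In this section constants depend only on $n$ and $\alpha$. Let $F:\CC^n\to\CC^n$ be a homogeneous polynomial mapping of degree $d\ge2$ with $|F|\le C$ on $S$. Put $\delta=d^{-1/2}$. For $z\in S$ and $w\perp z$ with $|w|\le\delta$ we have $|F(z+w)|\le C(1+1/d)^{d/2}\le2C$. By the Cauchy inequalities,
\begin{equation}\label{eq:cauchy}
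\big\|D_w^jF(z+w)|_{w=0}\big\|\le C'\delta^{-j},\quad j=1,2.
\end{equation}

\begin{lemma}\label{lem:poly}
There is a constant $C$ such that for every $d\ge2$ some homogeneous polynomial mapping $F:\CC^n\to\CC^n$ of degree $d$ satisfies $1\le|F|\le C$ on $S$.
\end{lemma}

\begin{proof}
Represent points of $\PP^{n-1}$ by unit vectors and use the distance $\rho(z,w)=(1-|\langle z,w\rangle|^2)^{1/2}$. A ball of radius $r\le1$ has normalized volume $r^{2n-2}$. Let $\{a_j\}$ be a maximal $\delta$-separated set. Since $|\langle z,a_j\rangle|^d\le\exp(-\rho(z,a_j)^2/2\delta^2)$, counting points in balls gives
\begin{equation}\label{eq:tail}
\sum_{\rho(z,a_j)\ge R\delta}|\langle z,a_j\rangle|^d\le C_1e^{-R^2/4},\quad z\in S,\ R\ge0.
\end{equation}
Put $F(z)=\sum_j\langle z,a_j\rangle^d\xi_j$, where the $\xi_j$ are independent and uniformly distributed in the unit ball of $\CC^n$. Then $|F|\le C_1$ on $S$. By \eqref{eq:cauchy}, $|F|$ is a $C_2\delta^{-1}$-Lipschitz function on $\PP^{n-1}$.

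Let $\eta>0$ be small, and put $R=2\sqrt{\log(1/\eta)}$. Take a maximal $\eta\delta$-separated set $\{b_i\}$. Let $E_i$ be the event
$$
\Big|\sum_{\rho(b_i,a_j)<R\delta}\langle b_i,a_j\rangle^d\xi_j\Big|\le(C_1+C_2+1)\eta.
$$
If no $E_i$ occurs, then $|F|\ge\eta$ on $S$, by \eqref{eq:tail} and the Lipschitz bound.

One of the coefficients in the sum has modulus at least $(1-1/d)^{d/2}\ge1/2$. So $E_i$ has probability at most $C_3\eta^{2n}$. Moreover, $E_i$ is independent of the family of all $E_l$ with $\rho(b_i,b_l)>2R\delta$, and there are at most $C_4(R/\eta)^{2n-2}$ other indices $l$. The product of these two bounds is $O(\eta^2R^{2n-2})$. It is less than $1/4$ for some $\eta$ independent of $d$. By the Lov\'asz local lemma \cite{AS}, with positive probability no $E_i$ occurs. It remains to divide $F$ by $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}{\rm(b)}]
Take $F$ from Lemma~\ref{lem:poly}. Let $f$ be the induced self-mapping of $\PP^{n-1}$, with iterates $f^k$, and put $\phi([z])=\log(|F(z)|/|z|^d)$. By \eqref{eq:cauchy} and the lower bound for $|F|$, we have $0\le\phi\le C$ and, in the Fubini--Study metric,
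$$
\|df\|,\ \|d\phi\|\le B,\qquad\|\nabla df\|,\ \|\nabla d\phi\|\le B^2,
$$
where $B=C\sqrt d\ge2$.

The chain rule gives $\|d(\phi\circ f^k)\|\le B^{k+1}$. The numbers $\beta_k=\sup\|\nabla d(\phi\circ f^k)\|$ satisfy $\beta_{k+1}\le B^2\beta_k+B^{k+3}$, whence $\beta_k\le2B^{2k+2}$. By interpolation,
$$
\|\phi\circ f^k\|_{\cC^{1,\alpha}}\le C'B^{(1+\alpha)(k+1)}.
$$
The function
$$
G(z)=\lim_{k\to\infty}d^{-k}\log|F_k(z)|=\log|z|+\sum_{k\ge0}d^{-k-1}\phi(f^k([z]))
$$
is plurisubharmonic. Since $\alpha<1$, we have $B^{1+\alpha}/d\to0$ as $d\to\infty$. So the last series tends to $0$ in $\cC^{1,\alpha}$. For large $d$ the domain $D=\{G<0\}$, for which $h=e^G$, has the required properties. Indeed, $G\circ F=d\,G$, so $F$ maps $D$ properly onto $D$, with multiplicity $d^n$.
\end{proof}

\section{The Latt\`es domains}\label{sec:lattes}

Let $N$ be a continuous function on $\CC^2$, positive off the origin, with $N(\lambda x)=|\lambda|N(x)$. Write
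$$
N(z,w)=|z|e^{\psi(t)},\quad t=w/z.
$$

\begin{lemma}\label{lem:hess}
If $\psi$ is $\cC^2$ near $t$, then the real Hessian of $N$ at $(1,t)$ is positive semidefinite if and only if
\begin{equation}\label{eq:conv}
|\psi_{tt}+2\psi_t^2|\le\psi_{t\bar t}.
\end{equation}
If the inequality is strict, then the Hessian is positive definite on the tangent space of the level set of $N$.
\end{lemma}

\begin{proof}
Put $x=(1,t)$. The vector $x$ lies in the kernel of the Hessian. Differentiating the identity $dN_x(ix)=0$, we see that the Hessian is positive on $ix$, and that $ix$ is orthogonal, with respect to the Hessian, to the complex tangent line. This line is parametrized by $\epsilon\mapsto(1+c\epsilon,\,t(1+c\epsilon)+\epsilon)$, where $c=-2\psi_t$. On it,
$$
\log N=\psi(t)+\re\big((\psi_{tt}+2\psi_t^2)\epsilon^2\big)+\psi_{t\bar t}|\epsilon|^2+o(|\epsilon|^2).\qedhere
$$
\end{proof}

For a lattice $\Lambda$ put $\Psi(v)=a|v|^2+\re(\kappa v^2)-2\log|\sigma(v)|$. This function is even, and $\Psi_v=-Z$ is periodic. Hence $\Psi$ is periodic, and $\Psi=\psi\circ\wp$ for some $\psi$. This shows that $N_\Lambda$ is well defined. It is continuous, and it is real-analytic outside four complex lines.

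By the duplication formulas for $\sigma$ and $\wp$, the mapping
$$
F(z,w)=\Big(4zw^3-g_2z^3w-g_3z^4,\ \big(w^2+\tfrac14g_2z^2\big)^2+2g_3z^3w\Big)
$$
sends $(\sigma^2,\sigma^2\wp)(v)$ to $(\sigma^2,\sigma^2\wp)(2v)$. Therefore $N_\Lambda\circ F=N_\Lambda^4$. So $D_\Lambda$ is the basin of the origin, and $F$ is a proper self-mapping of $D_\Lambda$ of multiplicity $16$. For $g_2=0$, $g_3=4$ the lattice is hexagonal and we obtain \eqref{eq:ex}.

\begin{prop}\label{prop:conv}
The domain $D_\Lambda$ is convex if and only if \eqref{eq:star} holds. It is strictly convex if \eqref{eq:star} is strict.
\end{prop}

\begin{proof}
A generic real line misses the four singular complex lines. So $N_\Lambda$ is convex if and only if \eqref{eq:conv} holds off them. We have $\Psi_{v\bar v}=a$ and $\Psi_{vv}=\wp+\kappa$. After multiplication by $|\wp'|^2$, condition \eqref{eq:conv} becomes
$$
\big|\wp+\kappa+2Z^2+Z\wp''/\wp'\big|\le a.
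$$
Since $Z(2v)=2Z+\wp''/(2\wp')$ and $\wp(2v)=\frac14(\wp''/\wp')^2-2\wp$, the expression under the modulus equals $\frac12\big(Z^2(2v)-\wp(2v)\big)+\kappa$. This proves the first claim. A segment in $\partial D_\Lambda$ would contain smooth points, so the second claim follows from Lemma~\ref{lem:hess}.
\end{proof}

\begin{prop}\label{prop:hex}
Inequality \eqref{eq:star} is strict for $\Lambda=\mathbb Z+e^{i\pi/3}\mathbb Z$ and for all lattices close to it.
\end{prop}

\begin{proof}
For this lattice $\kappa=0$ and $a=2\pi/\sqrt3$, so $a>3.6$ and $a^2>13$. The sums $G_j=\sum_{\omega\in\Lambda\setminus\{0\}}\omega^{-j}$ vanish unless $6$ divides $j$. The $l$-th hexagonal shell of $\Lambda$ has $6l$ points, each of modulus at least $l\sqrt3/2$. Treating the first two shells exactly, we get
$$
|G_{6k}|\le6+\frac6{27}+\frac6{64}+\frac{128}9\sum_{l\ge3}l^{-5}<6.5.
$$
By periodicity we may assume that $0<r:=|v|^2\le1/3$. Put $x=ar<1.21$ and $y=r^3\le1/27$. We have
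$$
vZ=1-x-R,\qquad v^2\wp=1+\sum_{k\ge1}(6k-1)G_{6k}v^{6k},
$$
where $R=\sum_{k\ge1}G_{6k}v^{6k}$. Consequently,
$$
v^2(Z^2-\wp)=-(2x-x^2)+E,\qquad E=R^2-\sum_{k\ge1}(6k+1-2x)G_{6k}v^{6k}.
$$
Here $|R|\le6.75\,y$, so $|R|^2\le1.69\,y$. Hence
$$
|E|\le1.69\,y+6.5\,y\Big(\frac{7-2x}{1-y}+\frac{6y}{(1-y)^2}\Big)\le(50.5-13.5x)\,y.
$$
The function $r(50.5-48r)$ increases on $[0,1/3]$, and its value at $1/3$ is $11.5$. Thus $|E|\le11.5\,r^2<x^2$, and $|v^2(Z^2-\wp)|<2x$. This is \eqref{eq:star} with strict inequality.

For an arbitrary lattice, again with $x=a|v|^2$,
$$
v^2(Z^2-\wp+2\kappa)=-2x+(x+\kappa v^2)^2-5G_4v^4+O(|v|^6),
$$
locally uniformly in $\Lambda$. Near the hexagonal lattice $\kappa$ and $G_4$ are small, so \eqref{eq:star} is strict on a fixed punctured neighbourhood of $0$. On the rest of the torus it stays strict by compactness.
\end{proof}

Condition \eqref{eq:star} is a real restriction. For $\mathbb Z+i\mathbb Z$ we have $\kappa=0$, $Z(1/2)=0$ and $\wp(1/2)=\Gamma(1/4)^4/(8\pi)>2\pi=2a$.

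\section{The convex case}

Let $N$ be a norm on $\CC^2$ and $D=\{N<1\}$. Assume that $F:D\to D$ is proper and not injective. With $\psi$ as before, the Laplacian of $\psi$ defines a positive measure $\mu$ on $\PP^1$. Locally, $\psi$ is the sum of a convex function and a smooth one. In particular, it is Lipschitz, and it has a second order expansion almost everywhere.

\begin{lemma}\label{lem:flat}
If $\supp\mu$ has empty interior, then $D$ is linearly equivalent to $\DD^2$.
\end{lemma}

\begin{proof}
Off $\supp\mu$ we have locally $\psi=\log|q|$ with $q$ holomorphic, and \eqref{eq:conv} reads $q''=0$. So $N$ is locally the modulus of a linear form. Call the forms arising in this way {\it facets}, and identify those which differ by a unimodular factor. By convexity and density, $N$ is the supremum of the moduli of the facets. Different facets are therefore linearly independent, and there are at least two. If there are exactly two, we are done.

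Suppose that $\ell_1,\ell_2,\ell_3$ are different facets. For each $i$ choose $b\in\partial D$ such that $J_F(b)\ne0$ and $N=|\ell_i|$ near $F(b)$. Near $b$ the boundary is the real-analytic Levi-flat hypersurface $\{|\ell_i\circ F|=1\}$. So $\psi$ is harmonic there, and $N=|\ell_i'|$ near $b$ for some facet $\ell_i'$. The function $f_i=\ell_i\circ F$ is constant on the leaves of this hypersurface. Hence $df_i\wedge d\ell_i'\equiv0$.

Since $J_F\not\equiv0$, the forms $\ell_i'$ are pairwise independent. In the coordinates $x=\ell_1'$, $y=\ell_2'$ we have $f_3=c_1f_1(x)+c_2f_2(y)$ with $c_1c_2\ne0$. Moreover, $f_3$ is annihilated by a constant field $c_3\partial_x+c_4\partial_y$ with $c_3c_4\ne0$. It follows that $f_1'$ and $f_2'$ are constant. Then $F$ is affine, hence injective, a contradiction.
\end{proof}

\begin{lemma}\label{lem:fin}
If $\supp\mu$ has an interior point, then $\dim\fm<\infty$.
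\end{lemma}

\begin{proof}
If $\mu$ has a non-zero absolutely continuous part, then the strongly pseudoconvex points have positive measure, and Lemma~\ref{lem:dim} applies. Assume that $\mu$ is singular. Then $\psi$ is not smooth on any disc contained in $\supp\mu$.

Take finitely many elements of $\fm$, and let $A$ be the union of their exceptional sets. Apart from countably many points and lines through $0$, the set $A$ is a countable union of graphs $z=q(t)$. The equation $|q|e^\psi=1$ cannot hold on a disc in $\supp\mu$. By Baire's theorem, there is a small disc $\Delta\subset\supp\mu$ over which $\partial D$ misses $A$. Over $\Delta$, in the coordinates $(z,t)$, each of our fields has a Laurent expansion
$$
Y=\sum_{j\in\mathbb Z}z^j\big(P_j(t)\,z\partial_z+Q_j(t)\,\partial_t\big).
$$
For almost every $t\in\Delta$, the function $Yu$ is real on the circle $|z|=e^{-\psi(t)}$. This means that
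\begin{equation}\label{eq:modes}
\tfrac12P_j+Q_j\psi_t=e^{2j\psi}\,\overline{\big(\tfrac12P_{-j}+Q_{-j}\psi_t\big)},\quad j\in\mathbb Z.
\end{equation}

Let $j\ne0$. Near a point where $|Q_j|\ne e^{2j\psi}|Q_{-j}|$, equation \eqref{eq:modes} expresses $\psi_t$ as a smooth function of $(t,\psi)$, so $\psi$ is smooth there. This is excluded, and so $|Q_j|\equiv e^{2j\psi}|Q_{-j}|$. As $\psi$ is nowhere harmonic in $\Delta$, we get $Q_j=Q_{-j}=0$. For the same reason \eqref{eq:modes} then gives $P_j=P_{-j}=0$.

It remains to consider $j=0$, where \eqref{eq:modes} says that $\frac12P_0+Q_0\psi_t$ is real. If the coefficients $Q_0$ of two fields were independent over $\mathbb R$, their ratio would be non-real on some disc. The two equations would determine $\psi_t$ there as a smooth function, which is again excluded. Finally, if $Q_0=0$, then $P_0$ is a real constant. Hence $\dim\fm\le2$.
\end{proof}

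Recall that a {\it Latt\`es mapping} is a rational function $f$ such that $f\circ\Theta=\Theta\circ A$. Here $A$ is an expanding affine self-mapping of a torus $\CC/\Lambda$, and $\Theta$ is the quotient of the torus by a rotation group of order $\nu\in\{2,3,4,6\}$. The equilibrium measure of $f$ is the image of the area (see \cite{Mil}).

\begin{lemma}\label{lem:lattes}
Assume that $\supp\mu$ has an interior point and that $F$ is homogeneous. Then the induced rational function $f$ is a Latt\`es mapping, and $\mu$ is a multiple of its equilibrium measure.
\end{lemma}

\begin{proof}
Let $d\ge2$ be the degree of $F$. Since $F(\partial D)\subset\partial D$, we have $N\circ F=N^d$. So $\mu$ is a multiple of the equilibrium measure of $f$. The Julia set $\supp\mu$ has interior points, hence it is $\PP^1$. If $\mu$ is not singular with respect to area, then $f$ is a Latt\`es mapping by Zdunik's theorem \cite{Zdu}.

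Assume that $\mu$ is singular. The gradient of $\psi$ has locally bounded variation. By Alberti's theorem \cite{Alb}, the singular part of its derivative has rank one. So this part is a multiple of $(\xi\otimes\xi)\mu$, where $\xi$ is a $\mu$-measurable field of real lines. Locally $\psi\circ f-d\,\psi$ is harmonic. Thus $\xi$ is $f$-invariant $\mu$-almost everywhere.

Choose a point $x$ at which $\xi$ is approximately continuous with respect to $\mu$, and which is conical. The latter means that, for some $k_j\to\infty$, the inverse branches $\phi_j$ of $f^{k_j}$ sending $f^{k_j}(x)$ to $x$ are univalent on discs of a fixed radius, and their images shrink to $x$. Almost every point is conical, since $\mu$ is ergodic with positive Lyapunov exponent (see \cite[Chapter 11]{PU}). We may assume that $f^{k_j}(x)$ converges.

By the Koebe theorem there are fixed discs $B\subset B'$ about the limit such that $\phi_j(B)\subset B_j\subset\phi_j(B')$ for some discs $B_j$ centred at $x$. Also $\mu(\phi_j(E))=d^{-k_j}\mu(E)$ for Borel sets $E\subset B'$. Hence $\xi\circ\phi_j\to\xi(x)$ in $\mu$-measure on $B$. After affine normalization, a subsequence of $(\phi_j)$ converges to a univalent mapping. By invariance, $\xi$ agrees $\mu$-almost everywhere on $B$ with the pull-back of a constant line field under this mapping. Such a line field is called holomorphic.

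Some iterate of $f$ maps $B$ onto $\PP^1$. So $\xi$ has a locally holomorphic representative outside a finite set. Since $\supp\mu=\PP^1$, this representative is invariant by continuity. A rational function with an invariant line field which is holomorphic on a non-empty open subset of the Julia set is a Latt\`es mapping \cite[Lemma 3.16]{McM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The bidisc and the domains $D_\Lambda$ have non-injective proper self-mappings. In view of Propositions~\ref{prop:conv} and~\ref{prop:hex}, it remains to show that a domain $D$ as above, which is not linearly equivalent to $\DD^2$, is linearly equivalent to some $D_\Lambda$.

By Lemmas~\ref{lem:flat} and~\ref{lem:fin}, $\supp\mu$ has an interior point and $\dim\fm<\infty$. By Proposition~\ref{prop:circle} we may assume that $F^{-1}(0)=\{0\}$. Then $Y=F^*X$ is a diagonalizable linear field with positive eigenvalues.

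Suppose that $Y$ is not a multiple of $X$. Then, in suitable linear coordinates, $D$ is a Reinhardt domain with $N(1,0)=N(0,1)=1$, and $D\subset\DD^2$. It is not a Euclidean ball, by Theorem~\ref{thm:1}(a). So the identity component of its isotropy group is the diagonal torus.

By Lemma~\ref{lem:poles} and the properness of $F$, the injective linear mapping $F^*$ sends generators of this torus to such generators. Hence $F$ is equivariant with respect to an endomorphism of the torus, and its components are monomials. As $F^{-1}(0)=\{0\}$, we obtain
$$
F_2(z,w)=(c_1z^p,c_2w^q),\quad|c_1|=|c_2|=1,\ pq>1.
$$
The relation $F\circ\Phi^Y_s=e^sF$ shows that $F$ maps the complement of $D$ into itself. But the orbit of every point of $\DD^2$ under $F_2$ enters $D$. Thus $D=\DD^2$, contrary to our assumption.

So $Y$ is a multiple of $X$, and $F$ is homogeneous. Lemma~\ref{lem:lattes} applies. Let $\Theta$ and $\nu$ belong to the Latt\`es mapping $f$, with the centre of the rotations at $v=0$. Near $\Theta(0)$ we may use $v^\nu$ as a holomorphic coordinate. The function $\psi\circ\Theta-c|v|^2$ is harmonic and rotation invariant for some $c>0$. So, in this coordinate, $\psi$ is the sum of $c|\cdot|^{2/\nu}$ and a harmonic function. Since $\psi$ is Lipschitz, $\nu=2$.

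After a linear change of variables we therefore have $\Theta=\wp$. Then $\log(N/N_\Lambda)$ is harmonic on $\PP^1$, hence constant.
\end{proof}

Neither $\DD^2$ nor $D_\Lambda$ is of class $\cC^1$. In particular, Alexander's theorem holds for the unit ball of every norm on $\CC^2$ which is of class $\cC^1$ outside the origin.

\begin{thebibliography}{99}

\bibitem{Alb} G.~Alberti, {\it Rank one property for derivatives of functions with bounded variation}, Proc. Roy. Soc. Edinburgh Sect. A {\bf123} (1993), 239--274.

\bibitem{Ale} H.~Alexander, {\it Proper holomorphic mappings in $\CC^n$}, Indiana Univ. Math. J. {\bf26} (1977), 137--146.

\bibitem{AS} N.~Alon, J.~Spencer, {\it The Probabilistic Method}, Wiley, 1992.

\bibitem{BE} M.~Barrett, A.~Eremenko, {\it On the spherical derivative of a rational function}, Anal. Math. Phys. {\bf4} (2014), 73--81.

\bibitem{BB} E.~Bedford, S.~Bell, {\it Proper self maps of weakly pseudoconvex domains}, Math. Ann. {\bf261} (1982), 47--49.

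\bibitem{Bell} S.~Bell, {\it Proper holomorphic mappings between circular domains}, Comment. Math. Helv. {\bf57} (1982), 532--538.

\bibitem{Ber} F.~Berteloot, {\it Holomorphic vector fields and proper holomorphic self-maps of Reinhardt domains}, Ark. Mat. {\bf36} (1998), 241--254.

\bibitem{BD} F.~Berteloot, C.~Dupont, {\it Une caract\'erisation des endomorphismes de Latt\`es par leur mesure de Green}, Comment. Math. Helv. {\bf80} (2005), 433--454.

\bibitem{BL} F.~Berteloot, J.-J.~Loeb, {\it Spherical hypersurfaces and Latt\`es rational maps}, J. Math. Pures Appl. {\bf77} (1998), 655--666.

\bibitem{CM} S.~S.~Chern, J.~Moser, {\it Real hypersurfaces in complex manifolds}, Acta Math. {\bf133} (1974), 219--271.

\bibitem{CPS} B.~Coupet, Y.~Pan, A.~Sukhov, {\it Proper holomorphic self-maps of quasi-circular domains in $\CC^2$}, Nagoya Math. J. {\bf164} (2001), 1--16.

\bibitem{Don} S.~K.~Donaldson, {\it Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. {\bf44} (1996), 666--705.

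\bibitem{EZ} A.~Edigarian, W.~Zwonek, {\it Geometry of the symmetrized polydisc}, Arch. Math. {\bf84} (2005), 364--374.

\bibitem{FU} A.~Fisher, M.~Urba\'nski, {\it On invariant line fields}, Bull. London Math. Soc. {\bf32} (2000), 555--570.

\bibitem{Iwa} K.~Iwasawa, {\it On some types of topological groups}, Ann. of Math. {\bf50} (1949), 507--558.

\bibitem{Jan} J.~Janardhanan, {\it Proper holomorphic mappings of balanced domains in $\CC^n$}, Math. Z. {\bf280} (2015), 257--268.

\bibitem{Kos} \L.~Kosi\'nski, {\it Geometry of quasi-circular domains and applications to tetrablock}, Proc. Amer. Math. Soc. {\bf139} (2011), 559--569.

\bibitem{McM} C.~McMullen, {\it Complex Dynamics and Renormalization}, Princeton Univ. Press, 1994.

\bibitem{Mil} J.~Milnor, {\it On Latt\`es maps}, in: Dynamics on the Riemann Sphere, Eur. Math. Soc., 2006, 9--43.

\bibitem{Nar} R.~Narasimhan, {\it Several Complex Variables}, Univ. of Chicago Press, 1971.

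\bibitem{Ops} E.~Opshtein, {\it Dynamique des applications holomorphes propres de domaines r\'eguliers et probl\`eme de l'injectivit\'e}, Math. Ann. {\bf335} (2006), 1--30.

\bibitem{Pin} S.~Pinchuk, {\it Proper holomorphic mappings of strictly pseudoconvex domains}, Soviet Math. Dokl. {\bf19} (1978), 804--807.

\bibitem{PU} F.~Przytycki, M.~Urba\'nski, {\it Conformal Fractals: Ergodic Theory Methods}, Cambridge Univ. Press, 2010.

\bibitem{Zdu} A.~Zdunik, {\it Parabolic orbifolds and the dimension of the maximal measure for rational maps}, Invent. Math. {\bf99} (1990), 627--649.

\end{thebibliography}

\end{document}
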